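# A short greedy proof of a sharper bisection bound for tree-like graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes, Schmidt and Taraz proved that a graph of maximum degree $\Delta$ has a bisection of width $O(t\Delta\log^2(2/r))$ if it has a tree decomposition of width $t-1$ in which the bags along some path cover a fraction $r$ of the vertices. They also showed how to find such a bisection in linear time. We give a short, self-contained proof of both statements, and improve the bound to $t\Delta\,(4\lfloor\log_2(1/r)\rfloor+3)$.

## 1. Introduction

A *tree decomposition* $(T,\mathcal X)$ of a graph $G$ consists of a tree $T$ and *bags* $X^i\subseteq V(G)$, one for each node $i$ of $T$. Every edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. Throughout, $G$ has $n\ge1$ vertices and maximum degree $\Delta$, and all bags have size at most $t$.

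The *weight* of a path $Q$ in $T$ is $\bigl|\bigcup_{i\in V(Q)}X^i\bigr|$. Let $rn$ be the largest weight of a path, and put
$$L=\log_2(1/r),\qquad \|(T,\mathcal X)\|=|V(T)|+\sum_i|X^i|.$$
An edge *leaves* a vertex set if it has exactly one end in that set. A *bisection* is given by a set of $\lfloor n/2\rfloor$ vertices, and its *width* is the number of edges leaving the set.

### Previous results

The main theorem of Fernandes, Schmidt and Taraz [1, Theorem 3] says that $G$ has a bisection of width at most
$$\tfrac12\,t\Delta\,(L^2+9L+8),\tag{1}$$
and that one can be computed from $(T,\mathcal X)$ in time $O(\|(T,\mathcal X)\|)$. Their proof also gives a set of any prescribed size. Schmidt's dissertation [2] has a more detailed treatment, and [3] extends the result to partitions into more parts, again with a bound quadratic in $L$. I know of no other proof of (1) and no improvement on its order of magnitude.

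### New results

**Theorem 1.** *For every integer $0\le m\le n$ there is a set $B\subseteq V(G)$ of size $m$ such that at most*
$$t\Delta\,(4\lfloor L\rfloor+3)$$
*edges leave $B$. Given $(T,\mathcal X)$ and $m$, such a set can be computed in time $O(\|(T,\mathcal X)\|)$.*

Since $4L+3<\frac12(L^2+9L+8)$ for all $L\ge0$, this contains the full theorem of [1]. As there, the input has $V(G)=\{1,\dots,n\}$, the bags are given as lists, and word operations take constant time.

We deduce Theorem 1 from a statement about trees. A vertex set *covers* an edge if it contains an end of that edge.

**Theorem 2.** *Let $F$ be a tree on $n$ vertices, let $P$ be a path in $F$ on $p\ge1$ vertices, and let $0\le m\le n$ be an integer. There are sets $B,S\subseteq V(F)$ with*
$$|B|=m,\qquad |S|\le4\lfloor\log_2(n/p)\rfloor+3,$$
*such that $S$ covers every edge leaving $B$. They can be computed in time $O(n)$.*

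### What is simpler

The proof in [1] occupies its Sections 3–5 and an appendix. It repeatedly doubles $r$ by passing to a subgraph. To find the subgraph, it introduces forward-special and backward-special nodes, relates them by a double count, and treats the two kinds separately. Each round calls a second iterative procedure for approximate cuts. Linear time requires further work to maintain the decompositions of the subgraphs.

Here the decomposition is converted once into an ordinary tree. On that tree we repeat one greedy step: take the longest stretch along the path that does not overshoot the target, then halve the remaining error by cutting at two vertices. A single pigeonhole argument (Lemma 3) bounds the number of rounds, and the direct implementation takes linear time.

Three ideas come from [1]: numbering the vertices along the path, comparing a set of positions with a translate of itself, and measuring progress by a density that doubles. Lemma 3 is a discrete relative of the usual proof of Steinhaus's theorem on difference sets [4]. Lemma 4 is a variant of the standard separator argument for trees, and Section 4 uses a standard elimination-tree construction. The proofs of Theorems 1 and 2 rely on no cited result.

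## 2. Two lemmas

All intervals are intervals of integers. For a finite set $R\subseteq\mathbb Z$ and an integer $d\ge0$, write $R+[0,d]=\bigcup_{x\in R}[x,x+d]$. If $R$ is nonempty, put
$$\Phi(R,d)=\frac{|R+[0,d]|}{|R|}.$$
This is the inverse density of $R$ at scale $d$. It is at least $1$ and is nondecreasing in $d$.

**Lemma 3.** *Let $R\subseteq\mathbb Z$ be finite and nonempty, and let $d\ge0$ be an integer. Choose $a\le b$ in $R$ with $b-a$ as large as possible subject to $b-a\le d$, and put $e=d-(b-a)$. If $s$ is an integer with $0\le s<e/2$, then one of the three parts*
$$\{x\in R:x<a\},\qquad R\cap[a,b],\qquad \{x\in R:x>b\}$$
*is a nonempty set $R'$ with $\Phi(R',s)\le\frac12\Phi(R,d)$.*

*Proof.* Both $R+[0,s]$ and its translate by $d-s$ are subsets of $R+[0,d]$. They are disjoint: a common element would give $x,y\in R$ with $d-2s\le y-x\le d$, and since $d-2s>b-a$, this contradicts the choice of $a,b$. Hence $\Phi(R,s)\le\frac12\Phi(R,d)$.

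If $x\in R$ and $x<a$, then maximality gives $b-x>d$, that is, $a-x>e$. Likewise, every $x\in R$ with $x>b$ has $x-b>e$. So the sets $R'+[0,s]$, for the three parts $R'$, are pairwise disjoint. Therefore $\Phi(R,s)$ is the average of $\Phi(R',s)$ over the nonempty parts, weighted by $|R'|$. Some part has value at most this average. ∎

We colour vertices black, white or grey. An edge is *mixed* if its ends have different colours.

**Lemma 4.** *Let $C$ be a tree and let $e$ be an integer with $1\le e\le|V(C)|$. In linear time one can colour $C$, with $\beta$ black and $s$ grey vertices, so that:*

- *$\beta\le e\le\beta+s$ and $s<e/2$;*
- *the grey vertices form a subtree, possibly empty;*
- *some set of at most two vertices covers all mixed edges.*

*Proof.* Root $C$. Choose a deepest vertex whose subtree has at least $e/2$ vertices, or the root if there is no such vertex, and delete its subtree. If anything remains, do this once more in the remaining tree. We have deleted either everything or two subtrees of size at least $e/2$, so at least $e$ vertices in all.

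Divide the deleted vertices into *pieces*. Each chosen vertex is a piece by itself, and so is the subtree of each of its children at the time of deletion. These child subtrees have fewer than $e/2$ vertices each. The chosen vertices cover every edge of $C$ that leaves a piece.

Colour the pieces black one at a time. Stop when exactly $e$ vertices are black, or earlier if the next piece would take the count above $e$. In the latter case that piece has at least two vertices, so it is a child subtree; colour it grey. Colour all other vertices white. The three properties follow, and a constant number of traversals of $C$ suffices. ∎

## 3. Proof of Theorem 2

Put $k=\lfloor\log_2(n/p)\rfloor+1$, so that $k\ge1$ and $2^{k-1}p\le n<2^kp$.

Deleting the edges of $P$ splits $F$ into $p$ trees, called *blocks*. Number the vertices $1,\dots,n$ block by block, in the order of $P$. The $j$th block is then an interval $(x_{j-1},x_j]$, where
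$$0=x_0<x_1<\dots<x_p=n.$$
Call the $x_j$ *breakpoints*. If $a\le b$ are breakpoints, then at most two edges leave $(a,b]$.

We maintain a colouring of $F$, a vertex set $S$, and a nonempty set $R$ of breakpoints that carries a label, black or white. The invariants are:

- **(A)** At most $m$ vertices are black, at most $n-m$ are white, and the grey vertices form a subtree, possibly empty.
- **(B)** $S$ covers all mixed edges.
- **(C)** All vertices in $(\min R,\max R]$ have the colour with which $R$ is labelled.

The *deficit* of black is $m$ minus the number of black vertices. The deficit of white is $n-m$ minus the number of white vertices. By (A), the two deficits are nonnegative, and their sum is the number of grey vertices. Let $d$ always denote the deficit of the colour opposite to the label of $R$. The *potential* is $\Phi(R,d)$.

**Start.** Choose $j$ with $x_{j-1}\le m\le x_j$. Colour block $j$ grey, the earlier blocks black and the later blocks white. Let $S$ consist of the $j$th vertex of $P$. There are two candidates for $R$:

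- $\{x_0,\dots,x_{j-1}\}$, labelled black, for which $d=x_j-m$;
- $\{x_j,\dots,x_p\}$, labelled white, for which $d=m-x_{j-1}$.

Either choice satisfies the invariants. The denominators of the two potentials sum to $p+1$, and their numerators sum to at most
$$(x_{j-1}+x_j-m+1)+(n-x_j+m-x_{j-1}+1)=n+2<2^k(p+1).$$
So we can choose a candidate with potential less than $2^k$.

**A round.** We describe the round when $R$ is labelled white. Otherwise, exchange the roles of black and white, and of $m$ and $n-m$.

1. Take $a,b,e$ as in Lemma 3. Recolour the white interval $(a,b]$ black, and add at most two vertices to $S$ to cover the edges leaving it. The deficit of black is now $e$. If $e=0$, colour all grey vertices white and stop.
2. Otherwise $1\le e\le d$, and the grey tree has at least $d$ vertices. Recolour it by Lemma 4, and add the at most two covering vertices to $S$. Let $s<e/2$ be the new number of grey vertices.
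3. Replace $R$ by the part $R'$ that Lemma 3 gives for this $s$. Label it black if it is the middle part, and white otherwise.

**The invariants are preserved.** After Step 2 there are $m-e+\beta\le m$ black vertices and $m-e+\beta+s\ge m$ vertices that are not white, so (A) holds. Edges leaving the old grey tree were already mixed, hence already covered, so (B) holds. The only vertices of $(\min R,\max R]$ that changed colour are those of $(a,b]$, so (C) holds for $R'$.

**The number of rounds.** After Step 3 both deficits are at most $s$. The new potential is therefore at most $\Phi(R',s)$, which by Lemma 3 is at most half the old potential. The potential starts below $2^k$ and is never below $1$. So there are at most $k-1$ complete rounds, after which the procedure stops in Step 1.

At that point exactly $m$ vertices are black and all others are white. Merging grey into another colour creates no mixed edge, so $S$ covers every edge leaving the black set $B$. Finally,
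$$|S|\le1+4(k-1)+2=4\lfloor\log_2(n/p)\rfloor+3.$$

**Running time.** The start takes time $O(n)$. Keep $R$ as a sorted list, and store the grey tree separately. A scan of $R$ with two pointers finds $a,b$. Another scan finds $R'$, because
$$|R'+[0,s]|=s+1+\sum_{x<y\text{ consecutive in }R'}\min(y-x,\,s+1).$$
Over all rounds these scans take time $O(kp)$, and $kp\le2^{k-1}p\le n$. The rest of a round takes time linear in the size of the grey tree, since $b-a\le d$ is at most that size. The grey tree shrinks by more than half in each complete round, so this work also totals $O(n)$. ∎

## 4. Proof of Theorem 1

In a rooted tree, write $i\preceq j$ if $i$ is an ancestor of $j$ or $i=j$. Once $T$ is rooted, define the *home* $h(v)$ of a vertex $v$ of $G$ to be the node nearest the root whose bag contains $v$. Then $h(v)\preceq i$ whenever $v\in X^i$. One top-down scan of the bags finds all homes, by recording the first occurrence of each vertex.

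**Finding a heaviest path.** Root $T$ anywhere, and let $\nu(j)$ be the number of vertices with home $j$. Consider a path whose node nearest the root is $i$. The vertices that lie in its bags but not in $X^i$ are exactly those whose home is another node of the path. So its weight is $|X^i|$ plus the sum of $\nu$ over its other nodes. Compute bottom-up
$$f(i)=\nu(i)+\max\bigl(\{0\}\cup\{f(j):j\text{ is a child of }i\}\bigr).$$
The largest weight of a path with top node $i$ is $|X^i|$ plus the two largest values of $f$ among the children of $i$, with missing values counted as $0$. Maximising over $i$ and tracing back gives a path $Q$ of weight $rn$.

**Building a tree on $V(G)$.** By shortening $Q$ if necessary, we may assume that its first node has a nonempty bag. Root $T$ at that node and recompute the homes.

Contract every node that is the home of no vertex into its parent. Then replace each remaining node $i$ by a downward path through the vertices with home $i$, in any order, with the children of $i$ hanging from the last vertex. The result is a rooted tree $F$ on $V(G)$ with two properties:

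- **(i)** If $h(u)$ and $h(v)$ are comparable in $T$, then $u$ and $v$ are comparable in $F$.
- **(ii)** If $u\preceq v$ in $F$, then $h(u)\preceq h(v)$ in $T$.

Since $Q$ starts at the root, the $rn$ vertices in its bags are exactly those with home on $Q$. In $F$, these vertices are pairwise comparable by (i), and their set is closed under taking ancestors by (ii). So they form a path $P$.

**Transferring the cut.** Apply Theorem 2 to $F$, $P$ and $m$. It gives sets $B$ and $S$ with $|B|=m$ and $|S|\le4\lfloor L\rfloor+3$.

Let $uv$ be an edge of $G$ leaving $B$, and let $X^i$ be a bag containing it. Both $h(u)\preceq i$ and $h(v)\preceq i$, so by (i) we may assume that $u\preceq v$ in $F$. The path from $u$ to $v$ in $F$ contains an edge leaving $B$, and hence a vertex $w\in S$. By (ii),
$$h(u)\preceq h(w)\preceq h(v)\preceq i.$$
As $u$ lies in both $X^{h(u)}$ and $X^i$, it lies in $X^{h(w)}$.

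Thus $\bigcup_{w\in S}X^{h(w)}$ covers every edge of $G$ leaving $B$. This set has at most $t|S|$ vertices, so at most
$$t\Delta|S|\le t\Delta\,(4\lfloor L\rfloor+3)$$
edges leave $B$. Finding $Q$ and building $F$ take time $O(\|(T,\mathcal X)\|)$. Theorem 2 takes time $O(n)$, and $n\le\|(T,\mathcal X)\|$. ∎

## 5. Two remarks

**Trees.** Suppose $G$ is a tree whose longest path has $p$ vertices, and put $\ell=\log_2(n/p)$. Theorem 2, applied to $G$ itself, gives a bisection of width at most $\Delta(4\lfloor\ell\rfloor+3)$ in linear time. This implies both bounds for trees stated in [1], namely $8\Delta n/p$ and $\frac12\Delta(\ell^2+7\ell+6)$.

**The dependence on $r$ has the right order.** Every bisection of the perfect ternary tree of height $H$ has width at least $H-\log_3H$; see [1, Section 1.2] and the reference there. Decompose this tree along itself, with the bag of each vertex consisting of that vertex and its parent, if it has one. Then $t=2$, $\Delta\le4$ and $L=\Theta(H)$. So the factor $4\lfloor L\rfloor+3$ in Theorem 1 cannot be replaced by a function that is $o(L)$.
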